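\documentclass[preprint,aps,nofootinbib,11pt]{revtex4-1}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{\Large Characterization of the black hole shadows generated from a given seed by the Newman-Janis algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Newman-Janis (NJ) algorithm turns a static seed metric into a rotating one, and a parametric formula for the resulting shadow contour is known. The output, however, depends on the radial coordinate in which the seed is written. In this work, we determine what shadows a given seed can produce. We first express the shadow of any NJ black hole by a single maximization, which remains valid when there are several photon shells and shows that the shadow is always convex. We then derive explicit necessary and sufficient conditions for a regular contour to be the shadow generated from a given seed in some radial coordinate, for any nonzero spin and any inclination. The seed enters these conditions only through its critical impact parameter and the depth of its photon potential inside the horizon. As consequences, the Schwarzschild seed approximates the shadows of every NJ black hole, and, over an explicit range of spins, every seed reproduces a Kerr shadow exactly at all inclinations. Finally, we construct rotating black holes whose shadow is a centered circle for every distant observer.
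\end{abstract}

\maketitle

\section{Introduction}

The Event Horizon Telescope has resolved the compact objects M87$^*$ and Sgr A$^*$ on the scale of their horizons \cite{EHT1,EHT2}. Each image shows a bright ring around a dark region. The brightness depends on the surrounding plasma, whereas the curve which separates captured rays from escaping ones is fixed by the metric. This curve, the contour of the shadow, is therefore widely used to compare black hole models. It was computed for the Schwarzschild black hole by Synge \cite{synge} and for the Kerr black hole by Bardeen \cite{bardeen}. See \cite{review} for a review of later analytic work.

Many of the rotating models in use come from a static seed through the Newman-Janis (NJ) algorithm \cite{NJ} or its modification by Azreg-A\"inou \cite{azreg}, although the result need not solve the field equations obeyed by the seed \cite{hansen,pantig}. Extending the work of Tsukamoto \cite{tsukamoto}, Shaikh \cite{shaikh} separated the null geodesic equations for every successful application of the algorithm and expressed the shadow contour parametrically through the spherical photon orbits. Lima Junior {\it et al.} did the same for the modified algorithm \cite{lima1}. In \cite{lima2}, they gave a sufficient condition for a separable black hole to have the Kerr shadow (see \cite{hsiao} for further examples). They also pointed out, for the Simpson-Visser seed, that a different radial coordinate leads to a different rotating spacetime. The parametric curve can intersect itself, in which case only part of it bounds the shadow \cite{wang,wei}. Recently, Wong and Mummery \cite{wong} showed that the rays with a turning point at a given radius lie on a conic in the observer's sky, and studied these conics in the Kerr and Pleba\'nski-Demia\'nski spacetimes.

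These works start from a metric and compute its shadow. Here we solve the converse problem: given a seed, which curves can be its NJ shadow? We replace the parametric formula of \cite{shaikh} by an exact formula for the shadow itself (Theorem \ref{th:formula}). Our main result (Theorem \ref{th:main}) is a necessary and sufficient condition for a regular contour to be generated from the seed in some radial coordinate. It involves the seed only through the range of one function. The coordinate dependence noticed in \cite{lima2} is thus large enough to erase all other information about the seed. To our knowledge, no such characterization has been given before.

The plan of the paper is the following. Section \ref{sec:NJ} isolates the part of the NJ metric which depends on the radial coordinate, and Sec.~\ref{sec:shadow} gives the exact shadow. The characterization is proved in Sec.~\ref{sec:range}. We apply it to known black holes in Sec.~\ref{sec:known} and construct a new example in Sec.~\ref{sec:new}. Section \ref{sec:conclusions} contains our conclusions.

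\section{Newman-Janis spacetimes and the radial coordinate of the seed}
\label{sec:NJ}

In this section, we fix our assumptions and write the NJ metric in terms of two functions, one belonging to the seed geometry and the other to the coordinate. The seed is
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{g}+h\,d\Omega^2=-f\,dt^2+\frac{dx^2}{f}+h\,d\Omega^2,\qquad dx=\sqrt{\frac{f}{g}}\,dr .
\end{equation}
Here $x$ is an affine parameter along the radial null geodesics. We take $f$ and $h>0$ to be smooth functions on an interval $I=(x_0,\infty)$, with $f\to1$ and $h/x^2\to1$ at infinity. We assume that $f>0$ for $x>x_h$ and $f<0$ for $x<x_h$, where $x_h\in I$ is the horizon. If the seed has an inner horizon, $I$ ends there. The photon potential of the seed is
\begin{equation}
w=\frac{f}{h},\qquad w_c=\max_I w=\frac{1}{b_c^2},
\end{equation}
and $b_c$ is the radius of its static shadow. We assume that the maximum is attained at only one point $x_c$ and that $w''(x_c)<0$. Other photon spheres are allowed. Under these assumptions,
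\begin{equation}
\tau(x)=\sgn(x-x_c)\sqrt{w_c-w(x)}
\label{eq:tau}
\end{equation}
is smooth on $I$ and $\tau'(x_c)>0$. The range $w(I)$ is an interval containing $[0,w_c]$, and each of its values is taken at some $x\le x_c$.

By a {\it radial coordinate} we mean a smooth function $r(x)$ with $dr/dx>0$ and $dr/dx\to1$ at infinity. Changing it changes $g=f\,(dr/dx)^2$, but not the seed spacetime.

Let $a>0$ be the spin parameter. The algorithm replaces $f,g,h$ by functions $F,G,H$ of $r$ and $\theta$. It succeeds when $X=\sqrt{G/F}\,H+a^2\sin^2\theta$ and $\Delta=GH+a^2\sin^2\theta$ are independent of $\theta$ \cite{shaikh}. The complex shift $r\to r+ia\cos\theta$ is trivial at $\theta=\pi/2$, so $(F,G,H)=(f,g,h)$ there. Hence, whichever complexification is used,
\begin{equation}
X=k+a^2,\qquad \Delta=wk^2+a^2,\qquad k=h\sqrt{\frac{g}{f}}=h\frac{dr}{dx},
\label{eq:XDelta}
\end{equation}
and the rotating metric is
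\begin{equation}
ds^2=H\left[\frac{-\Delta\,(dt-a\sin^2\theta\,d\phi)^2+\sin^2\theta\,(X d\phi-a\,dt)^2}{(k+a^2\cos^2\theta)^2}+\frac{dr^2}{\Delta}+d\theta^2\right].
\label{eq:metric}
\end{equation}
The modified algorithm yields Eqs.~(\ref{eq:XDelta}) and (\ref{eq:metric}) for every seed in every radial coordinate \cite{azreg,lima1}. The conformal factor $H>0$ does not affect light rays. We may take $H=h+a^2\cos^2\theta$.

It is convenient to replace $k$ by
\begin{equation}
y=\frac{a}{k},\qquad \text{so that}\qquad \Delta=k^2(w+y^2).
\end{equation}
The function $w(x)$ is fixed by the seed. In contrast, every smooth positive function $y(x)$ with $hy\to a$ at infinity occurs, namely for the radial coordinate
\begin{equation}
r=\int\frac{a\,dx}{h\,y}.
\label{eq:r}
\end{equation}

We call (\ref{eq:metric}) an {\it NJ black hole} if $\Delta$ vanishes somewhere in $I$ and its outermost zero $x_+$ is simple. Since $\Delta\ge a^2$ for $x\ge x_h$, we have $x_+<x_h<x_c$.

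\section{Exact form of the black hole shadow}
\label{sec:shadow}

In this section, we obtain the shadow directly from the condition for capture. We use the separated radial equation and the celestial coordinates of \cite{shaikh}. A photon with energy $E$ and impact parameters $\xi$ and $\eta$ obeys
\begin{equation}
\left(H\frac{dr}{d\lambda}\right)^2=E^2R,\qquad R=(X-a\xi)^2-\Delta\left[\eta+(\xi-a)^2\right].
\end{equation}
A distant observer at inclination $\theta_0$ sees it at the point $(\alpha,\beta)$ given by
\begin{equation}
\xi=-\alpha\sin\theta_0,\qquad \eta=\beta^2+(\alpha^2-a^2)\cos^2\theta_0 .
\label{eq:celestial}
\end{equation}
The shadow is the closure of the set of points whose rays, traced backward, reach the horizon.

We introduce polar coordinates centered at $(-a\sin\theta_0,0)$, together with some abbreviations:
\begin{equation}
\alpha+a\sin\theta_0=\rho\cos\psi,\quad \beta=\rho\sin\psi,\qquad c=\cos\psi,\quad s=\sin\theta_0,\quad n=a\cos^2\theta_0 .
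\end{equation}
Equation (\ref{eq:celestial}) then gives
\begin{equation}
z\equiv a-\xi=n+s\rho c,\qquad \eta=\rho^2-z^2,\qquad R=k^2\left[(1+yz)^2-\rho^2(w+y^2)\right].
\label{eq:z}
\end{equation}
For $x\ge x_+$, consider
\begin{equation}
N=1+yz-\rho\sqrt{w+y^2}=(1+ny)(1-\rho\,\ell),\qquad \ell=\frac{\sqrt{w+y^2}-syc}{1+ny}.
\label{eq:N}
\end{equation}
Note that $N\to1$ at infinity. If $N>0$ on $[x_+,\infty)$, then $R>0$ there and the ray reaches the horizon. If $N<0$ somewhere, then $N$, and hence $R$, has a zero outside the horizon, which the ray cannot cross. The shadow is therefore the set on which $N\ge0$ for all $x\ge x_+$.

The function $\ell$ is positive at $x_c$ and tends to zero at infinity, uniformly in $\theta_0$ and $c$. It thus has a positive maximum $u(c)$. As a maximum of affine functions of $c$, $u$ is convex. For each $x$, the inequality $N\ge0$ bounds the distance $\rho$ by an affine function of $\alpha$, and so defines a convex set. The boundary of this set is a conic of the kind studied in \cite{wong}, with a focus at $\rho=0$. Finally, where $w>0$,
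\begin{equation}
(1+yz)^2-\rho^2(w+y^2)=(w+y^2)\left(\frac1w-\eta\right)-\frac{(y-wz)^2}{w}.
\label{eq:identity}
\end{equation}
The left-hand side is non-negative on the shadow, and taking $x=x_c$ gives $\eta\le b_c^2$. We have proved the following.

\begin{theorem}
\label{th:formula}
The shadow of an NJ black hole is the region $\rho\le1/u(\cos\psi)$, where
\begin{equation}
u(c)=\max_{x\ge x_+}\ell=\max_{r\ge r_+}\frac{\sqrt{\Delta(r)}-a\,c\sin\theta_0}{X(r)-a^2\sin^2\theta_0}.
\label{eq:u}
\end{equation}
The function $u$ is convex, the shadow is a compact convex set, and all its points satisfy
\begin{equation}
\beta^2+(\alpha^2-a^2)\cos^2\theta_0\le b_c^2 .
\label{eq:bound}
\end{equation}
\end{theorem}

The maximum in Eq.~(\ref{eq:u}) is never attained at $x_+$, because $\sqrt{\Delta}$ grows there with infinite slope. At a maximizing point we therefore have $R=R'=0$, which are the equations solved in \cite{shaikh}. Those equations also contain every other critical point of $\ell$. Equation (\ref{eq:u}) discards the spurious branches automatically.

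We call a contour {\it regular} if $u$ is smooth and positive on $[-1,1]$ and $u''>0$. Suppose that $s>0$ and that, for each $c$, the maximum in Eq.~(\ref{eq:u}) is unique, is nondegenerate and occurs where $X'\neq0$. Then the contour is regular, since the implicit function theorem gives $u''=(\partial_x\partial_c\ell)^2/|\partial_x^2\ell|>0$. This is the usual situation of a single unstable photon shell.

\section{Shadows obtainable from a given seed}
\label{sec:range}

In this section, we fix the seed and $a$, and let the radial coordinate vary.

\subsection{Conditions on the contour}

Let $s>0$, and suppose that the shadow has a regular contour. For $-1<c<1$, the affine function $\ell$ belonging to a maximizing point $x$ is the tangent line of $u$ at $c$. Thus
\begin{equation}
\frac{sy}{1+ny}=-u'(c),\qquad \frac{\sqrt{w+y^2}}{1+ny}=u(c)-c\,u'(c).
\label{eq:tangent}
\end{equation}
The maximizing points lie in a compact subset of $(x_+,\infty)$. Passing to the limit, we see that Eq.~(\ref{eq:tangent}) also holds for $c=\pm1$, at some point of $(x_+,\infty)$. It follows that $-u'$, $u-cu'$ and $s+nu'=s/(1+ny)$ are positive on $[-1,1]$. Solving Eq.~(\ref{eq:tangent}), we obtain $y=Y(c)$ and $w=W(c)$, where
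\begin{equation}
Y=\frac{-u'}{s+nu'},\qquad A=\frac{s\,(u-cu')}{s+nu'},\qquad W=A^2-Y^2 .
\label{eq:YAW}
\end{equation}
In particular, $W(c)$ is a value of $w$. On the contour, we also have
\begin{equation}
\frac{z}{\rho}=m(c)\equiv nu+sc,\qquad \eta=\frac{1-m^2}{u^2},
\end{equation}
and $\eta\le b_c^2$ by Theorem \ref{th:formula}. This proves the necessity part of our main result.

\begin{theorem}
\label{th:main}
Fix a seed, a spin $a>0$ and an inclination $0<\theta_0<\pi$. A regular contour $\rho=1/u(\cos\psi)$ bounds the shadow of an NJ black hole generated from this seed in some radial coordinate if and only if, for all $c\in[-1,1]$,
\begin{enumerate}
\item[(i)] $u'<0$, $\;s+nu'>0$ and $\;u-cu'>0$;
\item[(ii)] $W(c)$ belongs to the range $w(I)$ of $f/h$;
\item[(iii)] $1-(nu+sc)^2\le b_c^2u^2$.
\end{enumerate}
The radial coordinate can be chosen to agree with any prescribed one at large distances.
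\end{theorem}

The last statement means that the far region of the rotating spacetime, and with it the mass and the angular momentum, can be kept fixed. We prove sufficiency in the next two subsections.

\subsection{Construction of the radial coordinate}

Let $\Sigma$ be a compact set of pairs $(z,\rho)$ with $\rho>0$ and $z\ge-\rho$. In the applications, $\Sigma$ represents one contour, or one contour for each inclination. We call a pair of numbers $(y,w)$ {\it admissible} if
\begin{equation}
y>0,\qquad w+y^2>0,\qquad \rho\sqrt{w+y^2}\le1+yz\quad\text{for all }(z,\rho)\in\Sigma .
\label{eq:admissible}
\end{equation}
Let $y_0\in(0,\infty]$ be the supremum of those $y>0$ for which $1+yz>0$ on $\Sigma$. We need three facts.

(a) If $w$ is lowered while $w+y^2$ stays positive, an admissible pair remains admissible and the last inequality in (\ref{eq:admissible}) becomes strict.

(b) For fixed $w$, the admissible values of $y$ form an interval. Indeed, for one point of $\Sigma$, the conditions are $y>0$, $y^2>-w$, $1+yz>0$ and
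\begin{equation}
-\eta\,y^2+2zy+1-\rho^2w\ge0,\qquad \eta=\rho^2-z^2 .
\end{equation}
If $\eta\ge0$, this polynomial in $y$ is concave. If $\eta<0$, then $z\ge-\rho$ forces $z>0$, and the polynomial increases for $y>0$. Each condition therefore defines an interval, and so does their intersection.

(c) An admissible pair has $w>-y^2>-y_0^2$. Conversely, if $-y_0^2<w<0$, then $y=\sqrt{\epsilon-w}$ is admissible for all small $\epsilon>0$, locally uniformly in $w$.

\begin{lemma}
\label{lem}
Suppose that $(y_*,w_c)$ is admissible for some $y_*$. Let $K\subset I$ be a compact set whose innermost point $x_K$ satisfies $x_K\le x_c$ and $w\ge w(x_K)$ on $[x_K,x_c]$. Let $\hat y$ be a smooth function near $K$ such that $(\hat y(x),w(x))$ is admissible. Then there is a radial coordinate, equal to any prescribed one at large distances, which gives an NJ black hole with $x_+<x_K$, with $y=\hat y$ on $K$, and with $(y(x),w(x))$ admissible for all $x>x_+$.
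\end{lemma}

{\it Proof.} By (c), $w>-y_0^2$ on $[x_K,\infty)$. Choose $x_+$ slightly below $x_K$ if $w(x_K)<0$, and slightly below $x_h$ otherwise. Then $w(x_+)<0$, and $w>-y_0^2$ on $[x_+,\infty)$. We make the following local choices of $y$.
\begin{itemize}
\item Near $x_+$, take $y=\sqrt{\epsilon\,(x-x_+)-w(x)}$ with a constant $\epsilon>0$. By (c), this is admissible for $x$ slightly above $x_+$.
\item Near $K$, take $\hat y$.
\item For large $x$, take the function $y$ of the prescribed coordinate. It is admissible because $w>0$ there and both $y$ and $w$ tend to zero.
\item Near any other point $x>x_+$, take $y=y_*$ if $w(x)>-y_*^2$, and $y=\sqrt{\epsilon-w}$ with a small $\epsilon$ otherwise. These are admissible by (a) and (c).
\end{itemize}
Shrink the domains so that $K$, a neighborhood of $x_+$ and a neighborhood of infinity each meet only their own domain. Now average the local choices with a smooth partition of unity. By (b), the result is admissible for all $x>x_+$. Extend it to the rest of $I$ as a smooth positive function, and define $r$ by Eq.~(\ref{eq:r}). Then $\Delta>0$ for $x>x_+$, and $\Delta=\epsilon k^2(x-x_+)$ near $x_+$. Hence $x_+$ is the outermost zero of $\Delta$ and is simple. $\square$

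\subsection{Sufficiency of the conditions}

Assume (i)--(iii), and let $\Sigma$ consist of the points $(z,\rho)=(m/u,1/u)$ with $-1\le c\le1$. The last inequality in (\ref{eq:admissible}) becomes
\begin{equation}
\sqrt{w+y^2}\le u(c)+y\,m(c)\quad\text{for all }c\in[-1,1],
\label{eq:adm2}
\end{equation}
which is the same as $\ell\le u$. Extend $u$ smoothly to an open interval $U\supset[-1,1]$ on which $u>0$, $u''>0$ and (i) still hold. From Eq.~(\ref{eq:YAW}), we find
\begin{equation}
m'=s+nu'>0,\qquad Y'=-\frac{s\,u''}{m'^2}<0,\qquad A=u+Ym,\qquad A'=Y'm,
\end{equation}
and
\begin{equation}
\frac{\partial}{\partial c}\left(u+ym\right)=m'\,\bigl[y-Y(c)\bigr].
\label{eq:derivative}
\end{equation}
For $y=Y(c_1)$, Eq.~(\ref{eq:derivative}) shows that $u+ym$ attains its minimum over $U$ at $c_1$, with the value $A(c_1)$. Therefore $(Y(c_1),W(c_1))$ is admissible for every $c_1\in U$, and it satisfies $\ell=u$ at $c=c_1$.

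Next, define $D=Am-Y=um-Y(1-m^2)$. Then
\begin{equation}
W'=2Y'D,\qquad W=Au+YD,\qquad D'=Am'-Y'(1-m^2).
\label{eq:D}
\end{equation}
At a zero of $D$, we have $m=Y/A>0$ and $1-m^2=um/Y>0$, so that $D'>0$. Hence $D$ has at most one zero in $U$. At such a zero, $W''<0$ and
\begin{equation}
W=Au=\frac{u^2}{1-m^2}=\frac1\eta .
\label{eq:top}
\end{equation}

We now produce the data for Lemma \ref{lem}. These are a number $y_*$, an interval $K$, and a smooth map $\gamma$ from a neighborhood of $K$ to $U$ such that
\begin{equation}
W(\gamma(x))=w(x),\qquad \gamma(K)=[-1,1].
\label{eq:gamma}
\end{equation}

{\it Case 1: $D(c_*)=0$ for some $c_*\in[-1,1]$.} Condition (ii) gives $W(c_*)\le w_c$, while (iii) and Eq.~(\ref{eq:top}) give $W(c_*)\ge w_c$. Thus $W(c_*)=w_c$, and we take $y_*=Y(c_*)$. The point $c_*$ is the only critical point of $W$ and is a nondegenerate maximum. Therefore
\begin{equation}
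\sigma(c)=\sgn(c-c_*)\sqrt{w_c-W(c)}
\end{equation}
is smooth on $U$, with $\sigma'>0$. Since $D(1)\ge0$, Eq.~(\ref{eq:D}) gives $W(1)>0$. So there is a smallest $x_1\ge x_c$ with $\tau(x_1)=\sigma(1)$, where $\tau$ is given by Eq.~(\ref{eq:tau}). By (ii), there is a largest $x_2\le x_c$ with $\tau(x_2)=\sigma(-1)$. The interval $K=[x_2,x_1]$ and the map $\gamma=\sigma^{-1}\circ\tau$ satisfy Eq.~(\ref{eq:gamma}).

{\it Case 2: $D$ has no zero in $[-1,1]$.} After shrinking $U$, we have $W'\neq0$ on $U$. Let $x_2$ be the largest $x\le x_c$ at which $w=\min_{[-1,1]}W$. Let $x_1$ be the smallest $x\in[x_2,x_c]$ at which $w=\max_{[-1,1]}W$. Both exist by (ii). The interval $K=[x_2,x_1]$ and the map $\gamma=W^{-1}\circ w$ satisfy Eq.~(\ref{eq:gamma}).

It remains to find $y_*$ in this case. Let a subscript $e$ denote values at the endpoint where $W$ is largest. This is $c=-1$ if $D>0$, and $c=1$ if $D<0$. In the first case $m_e>Y_e/A_e>0$, and in the second $m_e=nu_e+s>0$. Let $T$ be the set $y\ge Y_e$ if $D>0$, and the set $0<y\le Y_e$ if $D<0$. For $y\in T$, Eq.~(\ref{eq:derivative}) shows that $u+ym$ attains its minimum over $[-1,1]$ at this endpoint. Hence $(y_*,w_c)$ is admissible if $y_*\in T$ and $\Phi(y_*)=w_c$, where
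\begin{equation}
\Phi(y)=(u_e+ym_e)^2-y^2 .
\end{equation}
We have $\Phi(Y_e)=W_e\le w_c$ and $\Phi'(Y_e)=2D_e$. If $m_e<1$, the maximum of $\Phi$ is at $y=u_em_e/(1-m_e^2)$, which lies in $T$. Its value is $u_e^2/(1-m_e^2)$, which is at least $w_c$ by (iii). If $m_e\ge1$, then $D>0$ and $\Phi\to\infty$ as $y\to\infty$. In either case, the intermediate value theorem provides $y_*$.

In both cases, the choice of $x_2$ ensures that $w\ge w(x_2)$ on $[x_2,x_c]$. We can thus apply Lemma \ref{lem} with $\hat y=Y\circ\gamma$. For the resulting black hole, $\ell\le u$ for all $x\ge x_+$. For each $c$, equality holds at a point of $K$ where $\gamma(x)=c$. By Theorem \ref{th:formula}, its shadow has the prescribed contour. This completes the proof of Theorem \ref{th:main}.

\subsection{Equatorial and polar observers}

For an equatorial observer, $s=1$, $n=0$, $m=c$ and $\eta=\beta^2$. Since $D(\pm1)=\pm u(\pm1)$, the function $D$ has a zero $c_*$. Equations (\ref{eq:identity}) and (\ref{eq:top}) show that $1/W(c_*)$ is the largest value of $\beta^2$ on the contour. Using $u''>0$, we can therefore reduce (i)--(iii) to
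\begin{equation}
u'(1)<0,\qquad (u+u')\big|_{c=-1}>0,\qquad \max\beta=b_c,\qquad u\,(u+2u')\big|_{c=-1}\in w(I).
\label{eq:edge}
\end{equation}
For the Schwarzschild seed, $w(I)=(-\infty,w_c]$, and the last condition follows from the others. The third condition says that every regular equatorial NJ shadow is exactly as tall as the static shadow of its seed. This extends a known property of the Kerr shadow \cite{zakharov}.

The width, on the other hand, is unbounded for every seed. Take any $y>0$, put $A_0=\sqrt{w_c+y^2}$, and let $u=A_0-yc+\epsilon\,(c-y/A_0)^2$. For small $\epsilon>0$, this satisfies (\ref{eq:edge}), with $c_*=y/A_0$. As $\epsilon\to0$, the width tends to $2b_c^2A_0$, which can be made arbitrarily large.

For a polar observer, $s=0$ and $n=a$, so the shadow is a disk. Its radius $\rho_0$ satisfies $\rho_0^2\le a^2+b_c^2$ by Eq.~(\ref{eq:bound}). Also,
\begin{equation}
\ell=\frac{\sqrt{w+y^2}}{1+ay}<\frac{b_c^{-1}+y}{1+ay}\le\max\left(\frac1{b_c},\frac1a\right),
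\end{equation}
so that $\rho_0>\min(a,b_c)$.

Conversely, take any $\rho_0$ obeying these two bounds, and let $\Phi(y)=(1+ay)^2/\rho_0^2-y^2$. If $\rho_0>a$, then $\Phi$ has the maximum $1/(\rho_0^2-a^2)\ge w_c$ at a positive $y$, and $\Phi\to-\infty$ as $y\to\infty$. If $\rho_0\le a$, then $\rho_0>b_c$, so $\Phi(0)<w_c$, and $\Phi\to\infty$. In both cases, $\Phi(y_*)=w_c$ for some $y_*>0$. Lemma \ref{lem} with $\Sigma=\{(a,\rho_0)\}$, $K=\{x_c\}$ and $\hat y=y_*$ gives a black hole whose shadow has radius $\rho_0$. We conclude the following.

\begin{theorem}
\label{th:polar}
For a fixed seed and spin, the radii of the polar shadows obtained by varying the radial coordinate fill exactly the interval
\begin{equation}
\min(a,b_c)<\rho_0\le\sqrt{a^2+b_c^2}.
\end{equation}
\end{theorem}

\subsection{All inclinations at once}

Lemma \ref{lem} also lets us transfer the shadows of one black hole to another seed, for all inclinations simultaneously and without assuming regularity. Let $\mathcal B$ be an NJ black hole with functions $y_{\mathcal B}$ and $w_{\mathcal B}$. Let $J=[p,p']$ be a compact interval in its exterior which contains the maximum point of $w_{\mathcal B}$ and the maximizing points of Eq.~(\ref{eq:u}) for all $\theta_0$ and $c$.

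\begin{theorem}
\label{th:transfer}
Consider any seed with the same $b_c$ as the seed of $\mathcal B$, and use the same spin $a$.
\begin{enumerate}
\item[(1)] Suppose that $w_{\mathcal B}$ has only one critical point in $J$ and that $w_{\mathcal B}(p)\in w(I)$. Then, in some radial coordinate, the seed generates exactly the shadows of $\mathcal B$ at all inclinations.
\item[(2)] Suppose that $w$ takes values below $\min_Jw_{\mathcal B}$. Then, for every $\epsilon>0$, there is a radial coordinate for which $u_{\mathcal B}-\epsilon\le u\le u_{\mathcal B}$ for all $\theta_0$ and $c$.
\end{enumerate}
\end{theorem}

{\it Proof.} Let $\Sigma$ consist of the contours of $\mathcal B$ for all inclinations. All pairs $(y_{\mathcal B},w_{\mathcal B})$ in the exterior of $\mathcal B$ are admissible. The pair at the maximum of $w_{\mathcal B}$ supplies $y_*$. Any black hole given by Lemma \ref{lem} then has $u\le u_{\mathcal B}$.

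(1) The function $\tau_{\mathcal B}$, defined as in Eq.~(\ref{eq:tau}), is a diffeomorphism near $J$. As in Case 1 above, choose an interval $K$ with $\tau(K)=\tau_{\mathcal B}(J)$, and put $\hat y=y_{\mathcal B}\circ\tau_{\mathcal B}^{-1}\circ\tau$. Every pair $(y_{\mathcal B},w_{\mathcal B})$ from $J$ then occurs on $K$. Hence $u\ge u_{\mathcal B}$.

(2) By uniform continuity, there are finitely many points of $J$ such that the maximum of $\ell$ over them is at least $u_{\mathcal B}-\epsilon/2$ for all $\theta_0$ and $c$. Lower their values of $w$ slightly. This gives admissible pairs $(y_j,w_j)$ with distinct $w_j\in w(I)$, and changes each $\ell$ by less than $\epsilon/2$. Let $x_j$ be the largest $x\le x_c$ with $w(x)=w_j$. By (a), the constant $\hat y=y_j$ is admissible near $x_j$. Lemma \ref{lem} with $K=\{x_j\}$ gives $u\ge u_{\mathcal B}-\epsilon$. $\square$

The Schwarzschild seed always satisfies the hypothesis of (2). Thus the Schwarzschild spacetime of mass $b_c/(3\sqrt3)$ reproduces the shadows of every NJ black hole, including those with corners, to any accuracy.

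All the results of this section have a second reading. Keep $f(r)$ and $h(r)=r^2$ fixed, and vary $g(r)$ with $g/f$ smooth and positive and $g\to1$ at infinity. The seeds are now different spacetimes, all written in the areal coordinate and all with the same static shadow. Again $w$ is fixed while $y=a\sqrt{f/g}/h$ is arbitrary, and the proofs use nothing else. The same theorems therefore describe the rotating shadows of this family.

\section{Some known black holes}
\label{sec:known}

\subsection{Kerr black hole}

The Schwarzschild seed with $r=x$ gives $y=a/r^2$ and $\Delta=r^2-2Mr+a^2$. For $a<M$, we find
\begin{equation}
\mu\equiv\frac{d\sqrt{w+y^2}}{dy}=\frac{r^2-3Mr+2a^2}{2a\sqrt\Delta},\qquad
\frac{d\mu}{dr}=\frac{(r-M)^3+M(M^2-a^2)}{2a\,\Delta^{3/2}}>0 .
\end{equation}
Thus $d\mu/dy<0$. At a critical point of $\ell$, we have $\mu=n\ell+sc$ and $\partial_y^2\ell=(d\mu/dy)/(1+ny)<0$. The maximum is therefore unique and nondegenerate, and the Kerr contour is regular for every off-axis observer.

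Since $\mu=m\ge-1$ at a maximizing point, all such points lie at $r\ge r_p$, where $\mu(r_p)=-1$. This is the radius of the prograde light ring. From $\mu(2M)=1-M^2/a^2$, we see that $r_p\ge2M$ if and only if $a\le M/\sqrt2$.

\subsection{Kerr shadows from an arbitrary seed}

Take any seed and put $M_*=b_c/(3\sqrt3)$. We apply Theorem \ref{th:transfer}(1) to the Kerr black hole with parameters $(M_*,a)$, taking $p=r_p$. If $a\le M_*/\sqrt2$, then $w_{\mathcal B}(p)\ge0$, and this value lies in $w(I)$ for every seed. Hence {\it every seed has a radial coordinate in which its NJ shadow is exactly that of the Kerr black hole $(M_*,a)$ at all inclinations, provided that $a\le M_*/\sqrt2$}. The same holds for larger $a<M_*$ whenever $w$ reaches the value $(r_p-2M_*)/r_p^3$.

On $K$, the coordinate is given explicitly by
\begin{equation}
\frac{dr}{dx}=\frac{\tilde r^2}{h},\qquad \frac{\tilde r-2M_*}{\tilde r^3}=w(x),\qquad \sgn(\tilde r-3M_*)=\sgn(x-x_c),
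\end{equation}
where $\tilde r$ is the positive root selected by the sign condition. For example, the Reissner-Nordstr\"om seed with $|Q|<M$ has
\begin{equation}
27M_*^2=\frac{r_c^4}{Mr_c-Q^2},\qquad r_c=\frac{3M+\sqrt{9M^2-8Q^2}}{2}.
\end{equation}
The black hole obtained from it is exactly Kerr-Newman outside a large radius, but all its shadows are those of an uncharged black hole of mass $M_*$.

\section{A new example: rotating black hole with circular shadows}
\label{sec:new}

We finally construct a black hole which rotates but whose shadow is never distorted. Let $a<b_c$, and let $\Sigma$ consist of the circles
\begin{equation}
\alpha^2+\beta^2=b_c^2+a^2\cos^2\theta_0,\qquad 0\le\theta_0\le\pi .
\label{eq:circles}
\end{equation}
Each circle encloses the point $\rho=0$. By Eq.~(\ref{eq:celestial}), its points have $\eta+\xi^2=b_c^2$ and $|\xi|\le b_c$, so that $\rho^2=b_c^2+a^2-2a\xi$.

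As in Case 1 above, let $K$ be the interval around $x_c$ on which $b_c\tau$ runs from $-a/(b_c-a)$ to $a/(b_c+a)$. It exists for every seed if $a\le b_c/2$, because then only values $w\ge0$ are needed. For the Schwarzschild seed, it exists for all $a<b_c$. Near $K$, we choose $\hat y=a/k$ with
\begin{equation}
k=\frac{b_c^2}{1-b_c\tau}.
\end{equation}
On $K$, this function covers the interval $[b_c(b_c-a),\,b_c(b_c+a)]$. Using $b_c^2w=1-b_c^2\tau^2$, we obtain
\begin{equation}
\Delta=2k-b_c^2+a^2,\qquad X-a\xi=\frac{\Delta+\rho^2}{2}\ge\rho\sqrt\Delta ,
\end{equation}
and $\Delta\ge(b_c-a)^2>0$ on $K$. Hence $\hat y$ is admissible, and its value at $x_c$ supplies $y_*$. Equality holds when $k=b_c^2-a\xi$, which happens on $K$ for every point of $\Sigma$. By Lemma \ref{lem} and Theorem \ref{th:formula}, we obtain an NJ black hole whose shadows are bounded exactly by the circles (\ref{eq:circles}).

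For the Schwarzschild seed, the coordinate on $K$ is given by
\begin{equation}
\frac{dr}{dx}=\frac{27M^2}{x^2}\left[1-\left(1-\frac{3M}{x}\right)\sqrt{1+\frac{6M}{x}}\right]^{-1}.
\end{equation}
The resulting spacetime coincides with the Kerr spacetime of mass $M$ and angular momentum $aM$ outside a large radius. Nevertheless, an equatorial observer sees the Schwarzschild shadow, with neither a shift nor a distortion.

\section{Conclusions}
\label{sec:conclusions}

We have expressed the shadow of an arbitrary NJ black hole by one maximization and shown that it is convex. For a given seed, we have found all regular contours which the algorithm can produce off the axis, and all radii which it can produce on the axis. Contours with corners are covered by the exact formula and by Theorem \ref{th:transfer}, but we have not given a necessary and sufficient condition for them.

The seed enters the characterization only through the range of $f/h$, that is, through $b_c$ and the depth of the photon potential inside the horizon. Any further dependence of an NJ shadow on the seed parameters comes from the choice of radial coordinate. A bound on those parameters derived from a rotating shadow therefore needs an independent reason for that choice. Field equations can provide one, as they do for the Kerr and Kerr-Newman solutions. We have imposed neither field equations nor energy conditions, and it would be interesting to know how much of the freedom found here survives when they are required.

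\end{document}
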